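\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\DeclareMathOperator{\ed}{e.\!d.}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{SS}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Connectedness in rational homogeneous varieties]{Sharp connectedness and Barth--Lefschetz theorems in rational homogeneous varieties}
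\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the effective good divisibility of a rational homogeneous variety is the exact threshold for the Fulton--Hansen connectedness theorem, improving the bound of Faltings. This follows from a criterion, written in terms of the Bruhat order, for the irreducibility of general intersections. We then extend the theorems of Barth and Larsen on the fundamental group and the Picard group to bulky subvarieties of any rational homogeneous variety, and we prove a Barth--Lefschetz theorem whose range is given by the Coxeter number.
\end{abstract}
\maketitle

\section{Introduction}

We work over the complex numbers, and $X=G/P$ denotes a rational homogeneous variety of dimension $d>0$. Its {\it effective good divisibility} $\ed(X)$ is the largest integer such that two subvarieties of $X$ always meet when their codimensions add up to at most $\ed(X)$. It was computed by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} in the classical types, and by Hu, Li and Liu \cite{HLL} in all types, in order to obstruct morphisms between homogeneous varieties.

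In projective space, the nonemptiness of intersections is the first of a series of statements. It is followed by the connectedness theorem of Fulton and Hansen \cite{FH} and by the theorems of Barth and Larsen on subvarieties of small codimension (see \cite{FL}). The known extensions of these results to an arbitrary $X$ depend on another invariant, the {\it coampleness} $\ca(X)$, which measures the positivity of the tangent bundle and was computed by Goldstein \cite{Go}. Faltings \cite{Fa} proved the connectedness theorem in codimension smaller than $\ca(X)$. Sommese and Van de Ven \cite{So,SV} proved that $\pi_i(X,Y)=0$ for $i\le\ca(X)+1-2c$ if $Y$ is smooth of codimension $c$. Table \ref{tab} compares the two invariants in some cases; varieties are named by their marked Dynkin diagrams, as in \cite{MOS}.

\begin{table}[h!]
\caption{Coampleness and effective good divisibility.}\label{tab}
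\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$X$&$\mathrm A_n(r)$&$\mathrm B_n(1)$&$\mathrm C_n(n)$&$\mathrm D_n(r)$, $1<r<n-1$&$\mathrm E_8(8)$\\\hline
$\ca(X)$&$n$&$2n-2$&$n$&$2n-3$&$29$\\\hline
$\ed(X)$&$n$&$2n-1$&$2n-1$&$2n-2$&$40$\\\hline
\end{tabular}
\end{table}

Our first result says that connectedness is governed by $\ed(X)$. Given a morphism $f=(f_1,f_2):Z\to X\times X$ and $\gamma\in G$, we set
\[Z_\gamma:=\{z\in Z\ |\ f_2(z)=\gamma f_1(z)\},\]
so that $Z_1$ is the inverse image of the diagonal. We say that $f$ has the {\it connectedness property} if $Z_\gamma$ is nonempty and connected for every $\gamma$, is irreducible for general $\gamma$, and, when $Z$ is normal, $\pi_1(Z_\gamma)\to\pi_1(Z)$ is surjective for every $\gamma$.

\begin{theorem}\label{thm:1}
Let $Z$ be an irreducible projective variety. Every morphism $f:Z\to X\times X$ with $\codim f(Z)<\ed(X)$ has the connectedness property. The bound is optimal for every $X$: there exist such $Z$ and $f$ with $\codim f(Z)=\ed(X)$ and $Z_1$ disconnected.
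\end{theorem}

In type $\mathrm A$ the bound is that of Hansen \cite{Ha}. Fulton and Lazarsfeld \cite{FL} suggested that in larger codimension connectedness should depend on numerical conditions. Sufficient conditions were found by Debarre \cite{De} for Grassmannians and products of projective spaces, and by Perrin \cite{Pe} for isotropic Grassmannians. Both use a trick of Deligne, for which no analogue was found for the exceptional groups. We give a condition that works in all types. To the Schubert expansion of $[f(Z)]$ we attach a subgraph $\Gamma(f)$ of the Hasse diagram of the Bruhat order. We call it {\it balanced} if it meets both closed half-spaces determined by each simple root (Definition \ref{def:graph}).

\begin{theorem}\label{thm:2}
Let $Z$ be an irreducible projective variety and $f:Z\to X\times X$ a morphism. If $\Gamma(f)$ is connected and balanced, then $f$ has the connectedness property.
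\end{theorem}

For products of Schubert varieties this condition cannot be weakened (Proposition \ref{prop:sharp}).

An irreducible subvariety $Y\subset X$ is called {\it bulky} if it meets every subvariety of complementary dimension, that is, if all its Schubert coefficients are positive. For these subvarieties we obtain bounds which depend on $d$, as in projective space. Note that $d$ is usually much larger than $\ed(X)$.

\begin{theorem}\label{thm:3}
Let $Y\subset X$ be a bulky subvariety of codimension $c$.
\begin{enumerate}
\item If $2c\le d-1$, then $Y$ is simply connected.
\item If $Y$ is smooth and $2c\le d-3$, then the restriction map $\Pic(X)\to\Pic(Y)$ is an isomorphism.
\item If $Y$ is smooth, then $H^{p,q}(Y)=0$ for $p\ne q$ and $p+q\le d-2c$.
\end{enumerate}
\end{theorem}

A plane cubic and the Segre variety $\PP^1\times\PP^3$ in the six-dimensional quadric show that the bounds in (1) and (2) are the best ones valid for all $X$. Part (1) was proved in \cite{De} for the varieties considered there, and in \cite{Pe}, in a smaller range, for isotropic Grassmannians. Laterveer \cite{La} proved that $H^1(Y,\Q)=0$ for smooth $Y$ and asked about simple connectedness. As for (2), Arrondo and Caravantes \cite{AC} determined $\Pic(Y)$ for Grassmannians of lines and for $\PP^m\times\PP^m$, where $2c\le d-2$ suffices. Perrin \cite{Pe} extended their method, but his bound improves on \cite{SV} only for a few further varieties, which do not include the other Grassmannians. The case $q=0$ of (3) appears in \cite{La}, subject to a standard conjecture when $c>2$.

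One of the main results of \cite{MOS} is that $\ed(G/B)+1$ is the Coxeter number in the classical types. Our last theorem shows that this number also controls higher cohomology, with no numerical hypothesis.

\begin{theorem}\label{thm:4}
Let $G$ be simple, with Coxeter number $h$, and let $Y\subset X$ be a nonempty local complete intersection of pure codimension $c>0$. Then $H^i(X,Y;\Q)=0$ for $i\le h-2c$.
\end{theorem}

For smooth $Y$ and simply laced $G$ this follows from \cite{So,SV}. For the Lagrangian Grassmannian $\mathrm C_n(n)$ it replaces the range $n+1-2c$ by $2n-2c$, and the subvariety $\PP^1\times\mathrm C_{n-1}(n-1)$, of codimension $n-1$, shows that the new range is sharp.

Studying all the $Z_\gamma$ as a family over $G$ is an idea of Mumford, also used in \cite{SV}. To prove Theorems \ref{thm:1}--\ref{thm:3} we let $\gamma$ go to infinity, by means of the degeneration of the diagonal of Brion and Polo \cite{BP}. Each component of the limit has a large parabolic stabilizer, and these stabilizers together rule out any monodromy. Stabilizers of Schubert varieties already play a role in the Bertini theorems of \cite{Pe}. The proof of Theorem \ref{thm:4} is independent, and uses perverse sheaves.

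\section{Preliminaries}

\subsection{Notation: Schubert varieties}\label{ss:not}
We take $G$ semisimple and simply connected. We fix a maximal torus $T$ and opposite Borel subgroups $B\subset P$ and $B^-$ containing it, with unipotent radicals $U,U^-$. A simple root $\alpha$ determines a reflection $s_\alpha$ and minimal parabolic subgroups $P_\alpha\supset B$, $P^-_\alpha\supset B^-$. Let $W^P$ be the set of minimal coset representatives, with its length function $\ell$ and its Bruhat order; covering relations are written $u\lessdot v$. For $w\in W^P$, the closures of the cells $C_w=BwP/P$ and $C^w=B^-wP/P$ are denoted by $X_w$ and $X^w$. We will use the following facts (see \cite{Br}).
\begin{itemize}
\item[(a)] Schubert varieties are normal, and $\dim X_w=\codim X^w=\ell(w)$. The classes $[X_w]$ and $[X^w]$ form dual bases, in which effective classes have nonnegative coefficients.
\item[(b)] The poset $W^P$ is graded by $\ell$, and $X^u$ meets a general translate of $X_v$ if and only if $u\le v$. Hence
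\begin{equation}\label{eq:ed}
\ed(X)+1=\min\{\ell(u)+d-\ell(v)\ |\ u\not\le v\}.
\end{equation}
\item[(c)] Either $X_w$ is $P_\alpha$-stable, or $w\lessdot s_\alpha w$ in $W^P$ and $P_\alpha\times^BX_w\to X_{s_\alpha w}$ is birational. Either $X^w$ is $P^-_\alpha$-stable, or $s_\alpha w\lessdot w$ and $P^-_\alpha\times^{B^-}X^w\to X^{s_\alpha w}$ is birational.
\end{itemize}
We will freely use Kleiman's transversality theorem, and the fact that a morphism of varieties is a topologically locally trivial fibration over a dense Zariski open set. Cohomology has rational coefficients unless otherwise stated.

\subsection{The graph of a morphism}
Let $f:Z\to X\times X$ be a morphism from an irreducible projective variety, and write
\[[f(Z)]=\sum m_{uv}[X^u\times X_v].\]
The {\it support} of $f$ is the set of pairs $(u,v)$ with $m_{uv}>0$.

\begin{definition}\label{def:graph}
The graph $\Gamma(f)$ is the union of the Hasse diagrams of the intervals $[u,v]$, for $(u,v)$ in the support of $f$ with $u\le v$. It is {\it balanced} if, for every simple root $\alpha$, it has a vertex $w$ such that $X_w$ is $P_\alpha$-stable and a vertex $w'$ such that $X^{w'}$ is $P^-_\alpha$-stable.
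\end{definition}

If $\varpi$ is a dominant weight defining $P$, these two conditions read $\langle w\varpi,\alpha^\vee\rangle\le0\le\langle w'\varpi,\alpha^\vee\rangle$. By (a) and (b), $f(Z)$ meets a general translate of $X_w\times X^w$ if and only if $w$ is a vertex. For $w\lessdot w'$, it meets a general translate of $X_w\times X^{w'}$ if and only if $w,w'$ span an edge. The next lemma is well known.

\begin{lemma}\label{lem:supp}
Let $V$ be an irreducible subvariety of positive dimension of a rational homogeneous variety. The union of the Schubert varieties appearing in $[V]$ is connected in codimension one.
\end{lemma}

\begin{proof}
The closure of the orbit of $V$ under a Borel subgroup, in the Chow variety, contains a fixed cycle $V_0$. Its support is the union in question. Write $V_0$ as a limit of translates of $V$ along a smooth curve, and cut with a general linear space of codimension $\dim V-1$. The general fiber becomes a connected curve, hence so does the special one. Since the linear space misses any given subset of codimension two in $V_0$, the claim follows.
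\end{proof}

\subsection{Degeneration of the diagonal}\label{ss:deg}
Fix a regular dominant cocharacter $\lambda$ of $T$. Let $\cD'\subset X\times X\times\A^1$ be the closure of $\{(x,\lambda(t)x,t)\ |\ t\neq0\}$, and let $\cD$ be its normalization. The following facts are contained in \cite{BP} for $G/B$; we include a direct proof.

\begin{lemma}\label{lem:deg}
The map $\cD\to\cD'$ is bijective, the fiber of $\cD$ over $0$ is
\[\cD_0=\bigcup_w X_w\times X^w=\bigsqcup_{a\le b}C_a\times C^b,\]
and $\cD\to\A^1$ is smooth along every $C_w\times C^w$. Both $U$ and $U^-$ act on $\cD$ over $\A^1$, and they induce the natural action of $U\times U^-$ on $\cD_0$.
\end{lemma}

\begin{proof}
The translate of the big cell centered at $wP$ is a vector space $C_w\oplus C^w$, with $\lambda$ acting by positive weights on $C_w$ and by negative weights on $C^w$. In the square of this chart, with coordinates $(x_+,x_-,y_+,y_-)$, the equations of $\cD'$ are $y_+=\lambda(t)x_+$ and $x_-=\lambda(t)^{-1}y_-$. They define a smooth family with special fiber $C_w\times C^w$. The class of the diagonal is $\sum[X_w\times X^w]$, so $\cD'_0$ has no other components. The actions are $(ux,\lambda(t)u\lambda(t)^{-1}y,t)$ for $u\in U$ and $(\lambda(t)^{-1}u\lambda(t)x,uy,t)$ for $u\in U^-$, and they lift to $\cD$.

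By normality of Schubert varieties, the components $N_w$ of $\cD_0$ map isomorphically onto the $X_w\times X^w$. Let $w\lessdot w'$. The closure of the graphs of the $\lambda(t)$ on the curve $X^w\cap X_{w'}\simeq\PP^1$ is a normal surface, with local equation $xy=t^m$ at $(wP,w'P,0)$. It lifts to $\cD$, and the two components of its special fiber lift to $N_w$ and $N_{w'}$. Hence $N_w\cap N_{w'}$ has a point over $(wP,w'P)$ and, being $U\times U^-$-stable, it maps onto $X_w\times X^{w'}$. A point of $C_a\times C^b$ lies in the components indexed by $[a,b]$. The Hasse diagram of this interval is connected, so the point has a single preimage.
\end{proof}

Let $\Psi$ be the complex of nearby cycles of $\cD\to\A^1$ on $\cD_0$, with coefficients in $\Q$. Its cohomology sheaves are constant on the strata $C_a\times C^b$, which are contractible orbits. Moreover
\begin{equation}\label{eq:H0}
\cH^0(\Psi)=\Q.
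\end{equation}
In fact, by normality the monodromy permutes transitively the components of a Milnor fiber, and a local section through a nearby smooth point of $\cD\to\A^1$ shows that one of them is fixed.

Now assume that $Z$ is smooth. For $g=(g_1,g_2)\in G^2$ we set
\[Z_w(g):=f^{-1}(g_1X_w\times g_2X^w),\qquad Z(g):=\bigcup_wZ_w(g).\]
Let $\cI\subset Z\times G^2\times\cD$ be the set of triples $(z,g,x)$ such that $g^{-1}f(z)$ is the image of $x$ in $X\times X$. It is a bundle over $Z\times\cD$ with fiber $P\times P$, so the projection $\delta:\cI\to\cD$ is smooth. The map $\pi:\cI\to G^2\times\A^1$ is proper. Its fiber over $(g,0)$ is $Z(g)$, and its fiber over $(g,t)$, $t\ne0$, is $Z_\gamma$ with $\gamma=g_2\lambda(t)g_1^{-1}$.

\begin{lemma}\label{lem:spec}
For general $g\in G^2$, general $\gamma\in G$ and any local system $\cL$ of $\Q$-vector spaces on $Z$, there is an isomorphism
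\[H^\bullet(Z_\gamma,\cL)\simeq H^\bullet(Z(g),\cL\otimes\delta^*\Psi),\]
compatible with the restriction maps from $H^\bullet(Z,\cL)$.
\end{lemma}

\begin{proof}
The $Z_\gamma$ form a locally trivial family over a dense open set of $G$. Hence, for general $g$ and a small ball $\mathbb B$ centered at $(g,0)$, the map $\pi$ is locally trivial over $\mathbb B\setminus\{t=0\}$, with fiber a general $Z_\gamma$. The slices $\mathbb B\cap\{t=t_0\}$ are contractible. The statement then follows from the compatibility of nearby cycles with the smooth pullback by $\delta$ and with the proper direct image by $\pi$.
\end{proof}

\section{Connectedness of inverse images of the diagonal}

\subsection{Disconnected examples}

\begin{proposition}\label{prop:sharp}
Let $u\le v$, and assume that the Hasse diagram of $[u,v]$ is not balanced. Then there is a morphism $f:Z\to X\times X$ from an irreducible normal projective variety, with image $X^u\times X_v$, such that $Z_\gamma$ is disconnected for general $\gamma$.
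\end{proposition}

\begin{proof}
The two cases being symmetric, assume that no $X_w$ with $w\in[u,v]$ is $P_\alpha$-stable. By (c), $u':=s_\alpha u$ covers $u$, and $u'\not\le v$. The variety $M:=P^-_\alpha\times^{B^-}X^{u'}$ maps birationally onto $X^u$, and it is a bundle over $\PP^1$ whose fibers are translates of $X^{u'}$. Take a double cover $C\to\PP^1$ branched at two points, and set $Z:=(M\times_{\PP^1}C)\times X_v$. Since $u\le v$, every $Z_\gamma$ is nonempty. Since $u'\not\le v$, for general $\gamma$ the image of $Z_\gamma$ in $\PP^1$ misses the branch points, and so it is finite. The image of $Z_\gamma$ in $C$ is then a finite set with at least two points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Assume first that $Z$ is smooth. We fix a connected, possibly infinite, covering space $\widetilde Z\to Z$, and we denote inverse images in $\widetilde Z$ by a tilde.

\medskip\noindent{\bf Step 1.} {\it For general $g$, the space $\widetilde{Z(g)}$ is connected.}

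Choose a dense open set $\Omega\subset G^2$ over which the families $Z(g)$ and $Z_w(g)$ are locally trivial. The connected components of $\widetilde{Z(g)}$ and of $\widetilde{Z_w(g)}$ form covering spaces $S$ and $S_w$ of $\Omega$. There are natural maps $S_w\to S$, whose images cover $S$, and $S_w$ is nonempty exactly when $w$ is a vertex of $\Gamma(f)$.

The total space of the family $Z_w(g)$, $g\in G^2$, is a bundle over $Z$ with irreducible normal fibers. Its pullback to $\widetilde Z$ is a connected normal analytic space, which stays connected when restricted over $\Omega$. Thus, for every vertex $w$, the space $S_w$ is connected and its image is a connected component of $S$. If $w\lessdot w'$ is an edge, then $Z_w(g)\cap Z_{w'}(g)$ contains $f^{-1}(g_1X_w\times g_2X^{w'})\ne\emptyset$, so $S_w$ and $S_{w'}$ have the same image. Since $\Gamma(f)$ is connected, $S$ is connected, and it is a quotient of $S_w$ for every vertex $w$.

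Let $Q_w\subset G^2$ be the product of the stabilizers of $X_w$ and $X^w$. It is a connected group, and $Z_w(gq)=Z_w(g)$ for $q\in Q_w$. Therefore $S_w$ extends to a covering space of $\Omega_w:=\Omega Q_w$. Since $\Gamma(f)$ is balanced, the groups $Q_w$ attached to the vertices generate $G^2$.

Let $E$ be a prime divisor of $G^2$ disjoint from $\Omega$. There is a vertex $w$ such that $E$ is not $Q_w$-stable. Every irreducible component of $G^2\setminus\Omega_w$ is $Q_w$-stable, so $E$ meets $\Omega_w$. A small loop around $E$ then acts trivially on $S_w$, and hence on its quotient $S$. As $G^2$ is simply connected, these loops normally generate $\pi_1(\Omega)$. The connected covering $S$ is therefore trivial, so it has one sheet.

\medskip\noindent{\bf Step 2.} {\it Conclusion.}

Apply Lemma \ref{lem:spec} and (\ref{eq:H0}), in degree zero, to the direct image on $Z$ of the constant sheaf of $\widetilde Z$. We get that $\widetilde{Z_\gamma}$ is nonempty and connected for general $\gamma$. Taking the universal cover, we see that the general $Z_\gamma$ is connected and that $\pi_1(Z_\gamma)\to\pi_1(Z)$ is surjective.

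The total space of the family $Z_\gamma$ is a bundle over $Z$ with fiber $P$, so it is smooth and irreducible, and it is proper over $G$. Hence the general $Z_\gamma$ is smooth, so irreducible, and every $Z_\gamma$ is nonempty and connected by Zariski's theorem. Any $Z_\gamma$ is a deformation retract of a neighborhood in $Z$, and this neighborhood contains general members of the family. So the surjectivity on $\pi_1$ holds for every $\gamma$.

For arbitrary $Z$ we apply this to a resolution $Z'\to Z$. The maps $Z'_\gamma\to Z_\gamma$ are surjective, and so is $\pi_1(Z')\to\pi_1(Z)$ if $Z$ is normal. \qed

\subsection{Proof of Theorem \ref{thm:1}}
Assume that $\codim f(Z)<\ed(X)$. By (\ref{eq:ed}), if $X^{u'}\times X_{v'}$ has codimension at most one in a product $X^u\times X_v$ appearing in $[f(Z)]$, then $u'\le v'$. In particular, all the intervals in Definition \ref{def:graph} are nonempty. If two such products meet in codimension one, they contain a common $X^{u'}\times X_{v'}$ as above, and their intervals share $[u',v']$. By Lemma \ref{lem:supp}, $\Gamma(f)$ is connected.

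Let $(u,v)$ be in the support of $f$, and let $\alpha$ be a simple root. If $X_u$ is not $P_\alpha$-stable, then $X_{s_\alpha u}$ is, and $u\lessdot s_\alpha u\le v$. If $X^v$ is not $P^-_\alpha$-stable, then $X^{s_\alpha v}$ is, and $u\le s_\alpha v\lessdot v$. So $\Gamma(f)$ is balanced, and Theorem \ref{thm:2} applies.

For the optimality, take $u'\not\le v$ attaining the minimum in (\ref{eq:ed}). Since $u'\ne1$, there is a simple root $\alpha$ with $u:=s_\alpha u'\lessdot u'$, and $u\le v$ by minimality. The construction in the proof of Proposition \ref{prop:sharp} applies to $u,u',v$, and gives a morphism whose image has codimension $\ed(X)$ and whose general $Z_\gamma$ is disconnected. After translating $f_1$ we may take $\gamma=1$. \qed

\medskip
The standard argument of \cite{FL} now gives the following.

\begin{corollary}\label{cor:pi1}
Let $Y\subset X$ be an irreducible subvariety such that the graph of the inclusion $Y\times Y\subset X\times X$ is connected and balanced. Then $Y$ is simply connected. This holds, in particular, if $2\codim Y<\ed(X)$.
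\end{corollary}

\begin{proof}
Let $Y'\to Y$ be a resolution and $\widetilde Y\to Y$ the universal cover. Let $Y_1,Y_2$ be connected components of $Y'\times_Y\widetilde Y$. Then $Y_1\times Y_2$ is a connected covering of $Y'\times Y'$, so $Y_1\times_XY_2$ is connected by Theorem \ref{thm:2}. Its image in $\widetilde Y\times_Y\widetilde Y$ is therefore contained in the diagonal, which is open and closed, or disjoint from it. It follows that the images of the $Y_i$ in $\widetilde Y$ map bijectively onto $Y$, and that two of them are equal or disjoint. They form a locally finite closed cover of $\widetilde Y$, so there is only one.
\end{proof}

\section{Bulky subvarieties}

In this section we prove Theorem \ref{thm:3}. Let $Y$ be bulky, of codimension $c>0$ and dimension $n=d-c$. We set $e:=n-c=d-2c$ and $Z:=Y\times Y$. A general translate of $Y$ meets $C_a$ if and only if $\ell(a)\ge c$, and it meets $C^b$ if and only if $\ell(b)\le n$.

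\subsection{The fundamental group}
Assume that $e\ge1$. The graph of $Z\subset X\times X$ is the part of the Hasse diagram of $W^P$ lying between the lengths $c$ and $n$. Every vertex lies above one of length $c$. By Lemma \ref{lem:supp} applied to $Y$, any two vertices of length $c$ are joined by a path through vertices of lengths $c$ and $c+1$. So the graph is connected. It is balanced by (c), applied to an element of length $c$ and to one of length $n$. Part (1) follows from Corollary \ref{cor:pi1}.

\subsection{The Picard group}
Assume that $Y$ is smooth and $e\ge3$. We fix $\kappa\in H^2(Y)$, and we show in Steps 1 and 2 that it comes from $H^2(X)$. Consider the open sets
\[O:=\bigcup_{\ell(a)\ge c}C_a,\qquad O':=\bigcup_{\ell(b)\le n}C^b,\qquad\cD_0^\circ:=\cD_0\cap(O\times O').\]
For general $g$, the map $\delta$ sends $Z(g)$ into $\cD^\circ_0$.

\medskip\noindent{\bf Step 1.} {\it There are classes $\rho_w\in H^2(X_w\cap O)$, for $c\le\ell(w)\le n$, which are compatible with restrictions and pull back to $\kappa$ on $Y\cap g_1X_w$, for a general $g_1$.}

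The class $\beta:=\kappa\otimes1-1\otimes\kappa\in H^2(Z)$ vanishes on the diagonal $Z_1$. So it vanishes on a neighborhood of $Z_1$, and hence on the general $Z_\gamma$. Set $\cH:=\cH^1(\Psi)$. By (\ref{eq:H0}) and Lemma \ref{lem:spec}, for general $g$ we have an exact sequence
\[H^0(Z(g),\delta^*\cH)\xrightarrow{\ \partial\ }H^2(Z(g))\longrightarrow H^2(Z_\gamma).\]
Thus $\beta|_{Z(g)}=\partial\eta$ for some section $\eta$.

Let $g$ vary in a small enough dense open set $\Omega\subset G^2$, which we can take stable under $U\times U^-$. Then $\partial$ is a map of local systems on $\Omega$. Since $\cH$ is constant on the strata of $\cD_0$, a section of $\delta^*\cH$ is determined by its values on the connected components of the sets $Z(g)\cap\delta^{-1}(C_a\times C^b)$. The monodromy only permutes these components, so it acts on $H^0(Z(g),\delta^*\cH)$ through a finite group. The class $\beta$ is invariant, so after averaging we may assume that $\eta$ is invariant. It then extends to a section of $\delta^*\cH$ on $\pi^{-1}(\Omega\times\{0\})$.

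The map $\delta:\pi^{-1}(\Omega\times\{0\})\to\cD_0^\circ$ is smooth and surjective. Its fibers are connected, being open in $P\times P$-bundles over $Z$. So $\eta$ descends to a section of $\cH$ on $\cD_0^\circ$, whose boundary is a class $\theta\in H^2(\cD_0^\circ)$ with $\delta^*\theta=\beta$ on $Z(g)$.

Define $\rho_w$ as the restriction of $\theta$ to $(X_w\cap O)\times\{y\}$, for $y\in X^w\cap O'$. It does not depend on $y$, because $X^w\cap O'$ is connected. If $w'\le w$, then $X^w\subset X^{w'}$, so $\rho_w$ restricts to $\rho_{w'}$. Choosing $y$ with $g_2y\in Y$, we see that $\rho_w$ pulls back to $\kappa$ on $Y\cap g_1X_w$.

\medskip\noindent{\bf Step 2.} {\it The class $\kappa$ comes from $X$.}

Set
\[\Sigma^+:=\bigcup_{\ell(u)=c}X^u,\qquad\Sigma^-:=\bigcup_{\ell(v)=n}X_v,\qquad R:=\Sigma^+\cap\Sigma^-,\qquad R_w:=\Sigma^+\cap X_w.\]
Let $p_w$, $w\in W^P$, be the sections of extremal weight of an ample line bundle on $X$, and put $q_k:=\sum_{\ell(w)=k}p_w$. On $C^u$, the section $q_k$ vanishes for $k<\ell(u)$ and has no zeros for $k=\ell(u)$. Hence $\Sigma^+$ is the zero set of $q_0,\dots,q_{c-1}$. In the same way, $\Sigma^-$ is the zero set of $q_{n+1},\dots,q_d$. So $X\setminus R$ is covered by $2c$ affine open sets, and $Y\setminus g_1\Sigma^-$ by $c$ of them. By Poincar\'e duality, $H^i(X,R)$ and $H^i(Y,Y\cap g_1\Sigma^-)$ vanish for $i\le e$. Since $e\ge3$,
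\begin{equation}\label{eq:lef}
H^2(X)\xrightarrow{\ \sim\ }H^2(R),\qquad H^2(Y)\hookrightarrow H^2(Y\cap g_1\Sigma^-).
\end{equation}

By Lemma \ref{lem:deg}, as $t\to0$ the maps $\lambda(t)$ push any compact subset of $X_w\cap O$ into any neighborhood of $R_w$. They also preserve $R_w$. Therefore
\begin{equation}\label{eq:retr}
H^2(X_w\cap O)\xrightarrow{\ \sim\ }H^2(R_w).
\end{equation}

For a projective algebraic set $A$, the group $H^i(A)$ has weights at most $i$ \cite{Del}. Let $\bar H^2(A)$ be the quotient of weight two of $H^2(A)$. For a finite closed cover $A=\bigcup A_i$, the part of weight two of the Mayer--Vietoris spectral sequence gives an exact sequence
\begin{equation}\label{eq:MV}
0\to\bar H^2(A)\to\bigoplus_i\bar H^2(A_i)\to\bigoplus_{i<j}\bar H^2(A_i\cap A_j).
\end{equation}
The set $R$ is the union of the $R_w$, and $R_w\cap R_{w'}$ is the union of the $R_a$ with $a\le w,w'$ and $\ell(a)\ge c$. By (\ref{eq:MV}), the compatible classes $\rho_w$ define an element of $\bar H^2(R)$. By (\ref{eq:lef}), this element comes from a class $\chi\in H^2(X)$.

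By (\ref{eq:retr}) and the strictness of morphisms of mixed Hodge structures, $\rho_w-\chi$ has weights at most one in $H^2(X_w\cap O)$. So $\kappa-\chi$ vanishes in every $\bar H^2(Y\cap g_1X_w)$ and hence, by (\ref{eq:MV}), in $\bar H^2(Y\cap g_1\Sigma^-)$. Since $H^2(Y)$ is pure of weight two, (\ref{eq:lef}) gives $\kappa=\chi|_Y$.

\medskip
To pass to integral coefficients, we consider the smooth irreducible variety $I:=\{(y,y',\gamma)\in Z\times G\ |\ y'=\gamma y\}$. The fibers $Z_\gamma$ of the projection $p:I\to G$ are connected, by Theorem \ref{thm:2}.

\medskip\noindent{\bf Step 3.} {\it Outside a subset of codimension two of $G$, every fiber of $p$ contains a point where $p$ is smooth.}

Let $V\subset G^2$ be the open set of those $g$ such that $\pi$ is smooth at some point over $(g,0)$. By Lemma \ref{lem:deg}, $g\in V$ if, for some $w$, the variety $Y$ meets both $g_1C_w$ and $g_2C^w$ transversally at some point.

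Fix a simple root $\alpha$ and a general $g$, and consider the $P_\alpha$-orbit of a cell of dimension $c+1$. Either this orbit is a single cell $C_w$, or it is a union $C_w\sqcup C_{w'}$ with $c\le\ell(w')=\ell(w)-1<n$. In the second case it fibers over $\PP^1$, its fibers are the $P_\alpha$-translates of $C_{w'}$, and their complements are the $P_\alpha$-translates of $C_w$. The variety $g_1^{-1}Y$ is transverse to the orbit, and in the second case it meets its general fiber. In both cases $Y$ meets $g_1xC_w$ transversally at some point, for every $x\in P_\alpha$. So $V$ contains $g_1P_\alpha\times\{g_2\}$. Symmetrically, it contains $\{g_1\}\times g_2P^-_\alpha$. A prime divisor of $G^2$ is not stable under one of these subgroups, and then meets its general coset. Hence $G^2\setminus V$ has codimension at least two.

Let now $E=\{\varphi=0\}$ be a prime divisor of $G$. Write
\[\varphi(g_2\lambda(t)g_1^{-1})=t^k\tilde\varphi(g,t),\]
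with $\tilde\varphi$ regular and $\varphi_0:=\tilde\varphi(\cdot,0)\neq0$. Since $\varphi$ is a sum of matrix coefficients, one of them of a nontrivial representation, we have $k<0$. The function $\varphi_0$ has weight $k$ for the right action of $\lambda$ on $g_2$. So it is nonconstant, and it vanishes at some $g\in V$. There are zeros $(g',t)$ of $\tilde\varphi$ with $t\ne0$ arbitrarily close to $(g,0)$, and $\pi$ is smooth at some point over them. For $t\ne0$, the map $\pi$ is a smooth base change of $p$. Thus the open set of points of $G$ whose fiber contains a smooth point of $p$ meets $E$.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}

Identify $\Pic(X)$ with the character group of $P$, and suppose that $\chi\in\Pic(X)$ restricts to $L^{\otimes m}$ on $Y$. We claim that $\chi$ is divisible by $m$. Let $M$ be the pullback of $L^{-1}\boxtimes L$ to $I$. The action of $G$ gives a nowhere vanishing section $s$ of $M^{\otimes m}$. Its $m$-th roots form an \'etale cover $I'\to I$ of degree $m$. This cover is trivial over $Z_1$, hence over the general $Z_\gamma$. So the finite part $G'\to G$ of the Stein factorization of $I'\to G$ has degree $m$.

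If $Z_\gamma$ contains a smooth point of $p$, then $G'\to G$ has a local section through each point over $\gamma$. Since $G'$ is normal, the map is \'etale at those points. By Step 3, purity of the branch locus and simple connectedness of $G$, the cover $G'\to G$ is trivial. Then $I'\to I$ is trivial too, and $s$ is an $m$-th power. On the fiber of $I\to Z$ over a point $(y,y)$, which is a conjugate of $P$, the section $s$ is the character $\chi$, up to sign convention. An invertible function on $P$ is a multiple of a character, and the claim follows.

By part (1), $\Pic(Y)$ is a torsion-free subgroup of $H^2(Y,\mathbb Z)$. The claim then shows that $\Pic(X)\to\Pic(Y)$ is injective, with torsion-free cokernel. By Step 2 the cokernel is torsion. This proves part (2).

\subsection{Hodge numbers}
Let $Y$ be smooth. Suppose that there is a nonzero $\omega\in H^{p,q}(Y)$ with $p\ne q$ and $i:=p+q\le e$, and take $i$ minimal. Let $H$ be an ample class on $X$, and let $\epsilon$ be the constant in the Hodge--Riemann relations for the type $(p,q)$. For $\sigma\in H^{2c}(X)$ set
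\[Q(\sigma):=\epsilon\int_Y\omega\,\bar\omega\,\sigma H^{e-i}.\]
By minimality $\omega$ is primitive, so $Q(H^c)>0$.

We claim that $Q([X_w])\ge0$ if $\ell(w)=n$. Let $M\to X_w$ be a Bott--Samelson resolution. For general $\gamma$, the fiber product $F:=Y\times_X\gamma M$ is smooth of dimension $e$. The total space of this family is a $P$-bundle over $Y\times M$, and $H^j(P)$ has weights greater than $j$ for $j>0$. By the global invariant cycle theorem \cite{Del}, the monodromy invariants in $H^{i-2}(F)$ come from $Y\times M$. They are all of type $(k,k)$, by the minimality of $i$.

Let $H'$ be an ample class on $Y\times M$. The invariant class $\omega H'^{\,e-i+1}$ on $F$ pairs trivially with the invariants of $H^{i-2}(F)$, so it is zero by the semisimplicity of the monodromy. Thus $\omega|_F$ is primitive. The claim follows from the Hodge--Riemann relations on $F$, letting $H'$ tend to $H$.

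Since $H^c$ is effective, some $Q([X_w])$ is positive. Since $Y$ is bulky, $Q([Y])>0$. On the other hand, if $\iota:Y\to X$ is the inclusion, then $\omega\cdot[Y]=\iota^*\iota_*\omega=0$, because $H^{p+c,q+c}(X)=0$. This contradiction proves part (3). \qed

\section{Barth's theorem and the Coxeter number}

In this section we prove Theorem \ref{thm:4}. Pulling back to $G/B$ changes neither $c$ nor the lowest degree in which $H^\bullet(X,Y)$ is nonzero. So we assume that $X=G/B$.

We refer to \cite{BBD} for perverse sheaves, and to \cite{KS} for the singular support $\Sp$ and vanishing cycles. A complex is called {\it constant} if its cohomology sheaves are constant. On $X$ and on $G$, constant perverse sheaves are closed under subquotients and extensions. Let $\mu:T^*X\to\mathfrak g$ be the Springer map, let $\pi_\alpha:X\to G/P_\alpha$ be the projection, and set $\Theta_\alpha:=\pi_\alpha^*R\pi_{\alpha*}$.

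The two lemmas below are topological counterparts of facts known in the theory of primitive ideals. These are the special character of the nilpotent orbits that occur there \cite{BV}, and the relation between the long intertwining functor and the size of a module \cite{BB}.

\subsection{The long intertwining functor}

\begin{lemma}\label{lem:min}
Assume that $G$ is not simply laced, and let $\mathcal O$ be the minimal nilpotent orbit. A perverse sheaf $K$ on $X$ with $\mu(\Sp K)\subset\overline{\mathcal O}$ is constant.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of complexes satisfying this condition on the singular support. It is stable under the functors $\Theta_\alpha$ and under taking simple perverse constituents. Call $\alpha$ {\it good} if every simple perverse sheaf in $\mathcal C$ is a pullback by $\pi_\alpha$.

A short simple root $\alpha$ is good. In fact, let $\xi\in\overline{\mathcal O}$ lie in the Lie algebra of $U$. Its component in $\mathfrak g_\alpha$ is a limit of $T$-conjugates of $\xi$. Short root vectors are not in $\overline{\mathcal O}$, so this component is zero. Hence, for $K\in\mathcal C$, the singular support annihilates the fibers of $\pi_\alpha$, and $K$ is constant along them.

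Let $\alpha$ be good, let $\beta$ be adjacent to $\alpha$, and let $K\in\mathcal C$ be simple. The constituents of $\Theta_\beta\Theta_\alpha K$ are pullbacks by $\pi_\beta$, and also by $\pi_\alpha$. On a pullback by $\pi_\alpha$, the functor $\Theta_\alpha$ acts as $\mathrm{id}\oplus[-2]$. So the constituents of $\Theta_\alpha\Theta_\beta\Theta_\alpha K$ are again pullbacks by $\pi_\beta$. By the decomposition theorem, $\Theta_\alpha[-2]$ is a direct summand of $\Theta_\alpha\Theta_\beta\Theta_\alpha$, so $K$ is one of these constituents. Therefore $\beta$ is good.

The Dynkin diagram is connected, so all simple roots are good. For a simple $K\in\mathcal C$, the locus where it is not locally constant is then a proper closed set, saturated for every $\pi_\alpha$. Such a set is empty.
\end{proof}

Let $j:\cU\to X\times X$ be the inclusion of the open $G$-orbit, which is an affine variety. Denote by $p_1,p_2$ the projections of $X\times X$, and by $q_1,q_2$ their restrictions to $\cU$. The functor $J:=Rq_{2*}q_1^*[d]$ is an equivalence, with inverse $Rq_{1!}q_2^*[d]$ (see \cite{BB,BBM}).

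\begin{lemma}\label{lem:amp}
For every perverse sheaf $K$ on $X$, the sheaf $\pH^k(JK)$ is constant for $k<h-1-d$.
\end{lemma}

\begin{proof}
We have $JK=Rp_{2*}M$, where $M:=Rj_*q_1^*K[d]\simeq p_1^*K\otimes Rj_*\Q[d]$ is perverse. The singular support of $Rj_*\Q$ is contained in $\{(\eta,\xi)\ |\ \mu(\eta)+\mu(\xi)=0\}$, and the tensor product is noncharacteristic. Therefore, if $(0,\xi)\in\Sp M$ at a point $(x,y)$, then $\mu(\xi)\in\mu(T^*_xX)$. This means that $x$ lies in the Springer fiber of $\mu(\xi)$. That fiber has dimension $d-\frac12\dim G\mu(\xi)$ (see \cite{St}).

The covectors $(y,\xi)$ arising in this way form a closed isotropic set $\Lambda\subset T^*X$, which contains the singular supports of all the $\pH^i(JK)$. Let $(y,\xi)$, with $\xi\ne0$, be a general point of a component of $\Sp\pH^k(JK)$. Choose a local holomorphic function $\psi$ vanishing at $y$, such that the graph of $d\psi$ meets $\Lambda$ transversally at $(y,\xi)$. The vanishing cycle functor $\phi_\psi$, suitably shifted, is exact for the perverse $t$-structure and commutes with proper direct images. It sends each $\pH^i(JK)$ to a skyscraper at $y$, which is nonzero for $i=k$. So the perverse sheaf $\phi_{\psi\circ p_2}M$, which is supported on the Springer fiber of $\mu(\xi)$, has nonzero cohomology in degree $k$. We get
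\[|k|\le d-\tfrac12\dim G\mu(\xi).\]

If $k<h-1-d$, it follows that $\mu(\Sp\pH^k(JK))$ consists of elements whose orbits have dimension smaller than $2h-2$. By the classification of nilpotent orbits \cite{CM}, the only such orbit is $\{0\}$ in the simply laced types. In types $\mathrm B$, $\mathrm C$ and $\mathrm F_4$ there is also the minimal orbit, and we conclude by Lemma \ref{lem:min}.

It remains to treat $\mathrm G_2$, where $d=h$ and the claim concerns $k<-1$. The kernel $Rj_*\Q[2d]$ of $J$ is an iterated extension of intersection complexes of orbit closures. By the decomposition theorem, it is enough to prove the claim for the identity and for the alternating compositions of $\Theta_\alpha[1]$ and $\Theta_\beta[1]$, where $\alpha,\beta$ are the simple roots. Such a composition consists of a functor $R\pi_*$, of amplitude $[-1,1]$, followed by functors $R\pi_{\beta*}\pi_\alpha^*[1]$ or $R\pi_{\alpha*}\pi_\beta^*[1]$, and by an exact pullback. All of them preserve constant complexes.

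For $K'$ perverse on $G/P_\alpha$, the sheaf $\pi_\beta^*\,\pH^{-1}(R\pi_{\beta*}\pi_\alpha^*K'[1])[1]$ is a subobject of $\pi_\alpha^*K'[1]$, by \cite[4.2.6]{BBD}. It is thus a pullback by both projections, and so it is constant. Hence the intermediate functors are left exact modulo constant sheaves, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}
Given complexes $A,A'$ on $X$, let $A\star A'$ be the direct image to $G$ of the pullback of $A\boxtimes A'$ by the map $X\times G\to X\times X$, $(x,\gamma)\mapsto(x,\gamma x)$. We take $A:=\Q_Y$, and we let $A'$ be the extension by zero of $\Q_{X\setminus Y}$. The stalk of $A\star A'$ at $\gamma$ is $H^\bullet(Y,Y\cap\gamma^{-1}Y)$, which is zero for $\gamma=1$. Since $Y$ is a local complete intersection, $A\in\pD^{\ge d-c}$ and $A'\in\pD^{\ge d-c+1}$.

By Lemma \ref{lem:amp}, there is a distinguished triangle $K_0\to JA[d]\to K_1$, with $K_0$ constant and $K_1\in\pD^{\ge h-1-d-c}$. Apply $Rq_{1!}q_2^*$, which sends $JA[d]$ to $A$, and then $\star A'$. We obtain a triangle
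\[F_0\to A\star A'\to F_1\]
on $G$, in which $F_0$ is constant. The complex $F_1$ is the direct image with compact supports, along $\cU\times G\to G$, of the pullback of $K_1\boxtimes A'$ by $(x,y,\gamma)\mapsto(y,\gamma x)$. The latter map is smooth of relative dimension $\dim G$, and the former is affine. By Artin's vanishing theorem,
\[F_1\in\pD^{\ge r+\dim G},\qquad r:=h-2c.\]
Consequently $\cH^i(F_1)=0$ for $i<r$, and $\cH^r(F_1)$ has no nonzero section supported on a proper subvariety.

For $i<r$, the sheaf $\cH^i(A\star A')$ is therefore constant. It is zero, since its stalk at $1$ is zero. The exact sequence $0\to\cH^r(F_0)\to\cH^r(A\star A')\to\cH^r(F_1)$ shows that $\cH^r(A\star A')$ has no nonzero section supported on a proper subvariety. The support of a global section does not contain $1$, so this sheaf has no nonzero global sections. Thus $H^i(G,A\star A')=0$ for $i\le r$.

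Finally, $H^\bullet(G,A\star A')$ is the cohomology of the pair obtained by pulling back $(Y\times X,Y\times Y)$ along the $B$-bundle $Y\times G\to Y\times X$. By the Leray spectral sequence and the K\"unneth formula, its lowest nonzero degree is that of $H^\bullet(X,Y)$. We conclude that $H^i(X,Y)=0$ for $i\le h-2c$. \qed

\end{document}
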